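\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\newcommand{\real}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\sn}[2]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert_{#2}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\inter}{int}

\begin{document}

\title{Chain Seminorms, Central Proximity Maps\\ and the Diliberto--Straus Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Diliberto--Straus algorithm approximates a vector from a sum of two subspaces by subtracting, in turn, a best approximation from each of them. By a theorem of Golomb from 1959, the error tends to its optimal value when the two proximity maps are central and the sum is closed. Whether closedness is needed has remained open, even for sums of two algebras of continuous functions.

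We prove that it is not needed, in any real normed space, and we give an explicit error bound. The proof shows that a family of seminorms, defined by duality, obeys a discrete heat inequality along the iteration. For the approximation of $f(s,t)$ by $g(s)+h(t)$ on a square, we find that the worst ratio between the error after $n+2$ steps and the optimal error is exactly $1+2^{-n}\binom{n}{\lfloor n/2\rfloor}$. Finally, we characterize the convex planar domains on which the approximants always converge to a best approximation, and we show that on a nonconvex domain they can diverge although the sum is closed.
\end{abstract}

\section{Introduction}

\subsection*{Problem description and motivation}

In 1951 Stephen Diliberto and Ernst Straus~\cite{DS} took up a problem posed by the RAND Corporation: given a continuous function $f(s,t)$ on the unit square, evaluate to a prescribed accuracy its uniform distance from the sums $g(s)+h(t)$. Their method, also called the \emph{levelling algorithm}, is the counterpart in the uniform norm of von Neumann's alternating projections~\cite{vN}. One subtracts from $f$ its midrange
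\[
 \tfrac12\Big(\max_t f(s,t)+\min_t f(s,t)\Big)
\]
along each vertical line, does the same along each horizontal line, and repeats.

The procedure makes sense in any real normed space $X$. Let $U_1,U_2$ be linear subspaces and let $A_i:X\to U_i$ select a best approximation from $U_i$. With the subscripts of $A$ and $U$ read modulo two, the residuals are
\begin{equation}\label{eq:alg}
 x_0=x,\qquad x_n=x_{n-1}-A_nx_{n-1}.
\end{equation}
Their norms do not increase, and one hopes that they tend to
\[
 E(x):=\dist(x,U_1+U_2).
\]
This can fail for general proximity maps. Golomb~\cite{Golomb} isolated a symmetry, called \emph{centrality}, which is shared by midranges and orthogonal projections. His theorem states that $\norm{x_n}\to E(x)$ if $X$ is a Banach space, both maps are central, and $U_1+U_2$ is closed; see \cite[p.~57]{LC} and \cite[Theorem~1.1]{AI}. For continuous functions on a rectangle, Aumann~\cite{Aumann} proved that the approximants $x-x_n$ themselves converge to a best approximation.

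Closedness is a serious restriction. The sums $g(s)+h(t)$ already fail to form a closed space on the triangle with vertices $(0,0)$, $(1,0)$, $(2,2)$ \cite[Remark~1]{AI}. Three questions therefore present themselves. Does the error tend to $E(x)$ when the sum is not closed? How many steps does a given accuracy require? Do the approximants converge on domains other than products? The first and the third were posed by Asgarova and Ismailov for sums of two algebras; see the discussion after Theorem~2.3 and Remark~2 in~\cite{AI}.

\subsection*{Contributions}

Our bounds involve the numbers
\begin{equation}\label{eq:cn}
 c_n:=2^{-n}\binom{n}{\lfloor n/2\rfloor}\sim\sqrt{\frac{2}{\pi n}}.
\end{equation}

First, we remove the closedness hypothesis from Golomb's theorem. For any two central proximity maps, and for all $u_1\in U_1$ and $u_2\in U_2$, Theorem~\ref{thm:main} gives
\[
 \norm{x_{n+1}}\le\norm{x-u_1-u_2}+c_n\norm{u_2}.
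\]
Hence $\norm{x_n}\to E(x)$ always. In a Banach space, closedness turns out to be equivalent to uniformity of this convergence on the unit ball. The proof places the distance seminorm $\dist(\cdot,U_n)$ in a sequence of \emph{chain seminorms}. After a step of the algorithm, each member of the sequence is at most the average of its two neighbors before the step.

Second, we determine the worst case of the original algorithm at every step from the second onward. On any product of compact spaces, Theorem~\ref{thm:ratio} gives
\[
 \norm{f_{n+2}}\le(1+c_n)E(f),
\]
and equality occurs both for continuous functions on the square and for matrices. The number of steps that guarantees a relative error $\varepsilon$ is thus asymptotic to $2/(\pi\varepsilon^2)$.

Third, we study the approximants. Theorem~\ref{thm:convex} shows that, on a convex body in the plane, they converge to a best approximation for every $f$ if and only if the sum is closed. This extends Aumann's theorem to discs and to all convex bodies with smooth boundary. Theorem~\ref{thm:counter} exhibits a compact planar set that satisfies all the hypotheses of \cite[Theorem~2.3]{AI}, including closedness, and on which the approximants do not even converge pointwise.

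\subsection*{Literature review}

The results of~\cite{DS,Aumann} were extended to products of compact spaces by Light and Cheney~\cite{LC80}, and the monographs~\cite{LC,Khavinson} survey the subject. The closest work to ours is~\cite{AI}, where convergence of the error is proved for two algebras with a closed sum. Medvedev~\cite{Medvedev} characterized the closedness of such sums, and the existence of best approximations is studied in~\cite{GMK}. In uniformly convex and uniformly smooth spaces, Deutsch~\cite{Deutsch} and Pinkus~\cite{Pinkus} obtained convergence without centrality, again for closed sums.

The classical convergence proof follows an almost extremal point backward through $k$ steps of the algorithm. This produces a path with alternately vertical and horizontal links, called a \emph{bolt}, at the price of a factor $2^k$ in the estimates. Our chains are bolts made of linear functionals. They, and the reflection property in Lemma~\ref{lem:central}\ref{it:reflect}, come from the proof of Golomb's theorem \cite[Chapter~4]{LC}. What is new is the inequality of Lemma~\ref{lem:heat}, which avoids the exponential loss.

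Von Golitschek and Cheney~\cite{vGC} showed by example that the algorithm can be slow. We know of no earlier polynomial bound on its error that is valid for all continuous functions on the square. For matrices the problem is one of optimal scaling~\cite{FW,RS}. Schulman and Sinclair~\cite{SS} proved bounds, depending on the size of the matrix, for a related balancing iteration.

Our method has relatives in other fields. Andrews and Clutterbuck~\cite{AC} control the modulus of continuity of a solution of a parabolic equation by a one-dimensional equation. Midrange recursions describe tug-of-war games~\cite{PSSW}, and random walks yield the rate of Krasnosel'ski\u{\i}--Mann iterations in~\cite{CSV}. Distance seminorms and their duals are used in~\cite{DSBV} to compute contraction factors of linear averaging systems.

\subsection*{Paper organization}

Section~\ref{sec:prelim} recalls central proximity maps. Section~\ref{sec:chains} introduces chain seminorms and proves convergence without closedness. Section~\ref{sec:ratio} computes the worst case on product domains, and Section~\ref{sec:iterates} deals with the approximants. Section~\ref{sec:conclusions} lists what remains open. Two auxiliary lemmas are proved in the Appendix.

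\section{Notation and Preliminaries}\label{sec:prelim}

\subsection{Notation}

All spaces are real. The closed unit ball of the dual of $X$ is $B^\star$, and $\varphi\perp U$ means that the functional $\varphi$ vanishes on $U$. The space $C(\Omega)$ carries the uniform norm. The oscillation of a function $w$ on a set $I$ is $\osc_I w=\sup_I w-\inf_I w$.

Let $\xi_n$ be a sum of $n$ independent uniform random signs. For $r\in\real$ define
\[
 z_0(r)=\max\{-1,\min\{r,1\}\},\qquad z_n(r)=\mathbb{E}\,z_0(r+\xi_n).
\]
Each $z_n$ is odd, nondecreasing and $1$-Lipschitz, and it equals $1$ on $[n+1,\infty)$. Moreover,
\begin{align}
 z_{n+1}(r)&=\tfrac12\big(z_n(r-1)+z_n(r+1)\big),\label{eq:heat}\\
 z_n(1)&=\mathbb{P}(\xi_n\ge0)-\mathbb{P}(\xi_n\ge2)=c_n.\label{eq:z1}
\end{align}

\subsection{Basic concepts}

For a subspace $U\subseteq X$, the Hahn--Banach theorem gives
\begin{equation}\label{eq:duality}
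 \dist(x,U)=\max\{\varphi(x):\varphi\in B^\star,\ \varphi\perp U\}.
\end{equation}
In finite-dimensional $\ell_p$ spaces this is the duality between the distance and projection seminorms of~\cite{DSBV}.

\begin{definition}[Central proximity maps \cite{Golomb}]
A vector $y\in X$ is \emph{$U$-centered} if $\norm{y+u}=\norm{y-u}$ for all $u\in U$. A map $A:X\to U$ is a \emph{central proximity map} if $x-Ax$ is $U$-centered for all $x\in X$.
\end{definition}

\begin{lemma}[Basic properties]\label{lem:central}
Let $y$ be $U$-centered and let $A:X\to U$ be a central proximity map. Then
\begin{enumerate}
\item\label{it:prox} $\norm{y}=\dist(y,U)$;
\item\label{it:hom} $A(\lambda x+u)=\lambda Ax+u$ for $\lambda\in\real$, $x\in X$, $u\in U$;
\item\label{it:reflect} for each $\varphi\in B^\star$ there is $\psi\in B^\star$ with $\psi(y)=\varphi(y)$ and $\varphi+\psi\perp U$.
\end{enumerate}
\end{lemma}
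\begin{proof}
Statement~\ref{it:prox} follows from $2\norm{y}\le\norm{y+u}+\norm{y-u}$.

If $y$ and $y+u$ are both centered, with $u\in U$, then $\lambda\mapsto\norm{y+\lambda u}$ is symmetric about $0$ and about $1$. It is then periodic, so $u=0$. Thus a coset of $U$ contains at most one centered vector. Multiples of centered vectors are centered, and \ref{it:hom} follows.

For \ref{it:reflect}, if $y\in U$ then $y=0$ and we take $\psi=-\varphi$. Otherwise $\lambda y+u\mapsto\lambda y-u$ is a linear isometry of $\real y\oplus U$. Compose it with $\varphi$ and extend the result to $X$ by the Hahn--Banach theorem.
\end{proof}

\begin{example}[Sums of two algebras]\label{ex:algebras}
Let $\pi_i:\Omega\to V_i$, $i=1,2$, be continuous surjections between compact Hausdorff spaces. Let $X=C(\Omega)$ and $U_i=\{g\circ\pi_i:g\in C(V_i)\}$, and identify $g$ with $g\circ\pi_i$. Every closed subalgebra containing the constants has this form. As in~\cite{AI}, assume the \emph{$C$-property}: for each $f\in C(\Omega)$, the maximum and the minimum of $f$ on the fiber $\pi_i^{-1}(v)$ are continuous in $v$. Then the midrange
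\[
 (A_if)(v)=\tfrac12\Big(\max_{\pi_i^{-1}(v)}f+\min_{\pi_i^{-1}(v)}f\Big)
\]
maps $X$ into $U_i$, and $\norm{A_if-A_if'}\le\norm{f-f'}$. It is central. Indeed, the extreme values of $f-A_if$ on the fiber over $v$ have the form $\pm r(v)$, so that $\norm{f-A_if\pm g}=\max_v(r(v)+|g(v)|)$.
\end{example}

When $\Omega$ is a subset of a product, $\pi_1$ and $\pi_2$ will always be the coordinates $s$ and $t$. The iterates \eqref{eq:alg} of a function $f$ are denoted by $f_n$.

\section{Chain Seminorms and Convergence of the Error}\label{sec:chains}

In this section $X$ is any normed space and $A_1,A_2$ are central proximity maps onto $U_1,U_2$.

\subsection{Chain Seminorms}

We extend the right-hand side of \eqref{eq:duality} to sequences of functionals.

\begin{definition}[Chains and chain seminorms]
For $k\ge1$, an \emph{$(n,k)$-chain} is a sequence $\varphi_1,\dots,\varphi_{2k}$ in $B^\star$ such that
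\[
 \varphi_j+\varphi_{j+1}\perp U_{n+j-1},\qquad j=1,\dots,2k-1.
\]
The corresponding \emph{chain seminorm} is
\[
 \sn{x}{n,k}:=\frac12\sup\sum_{j=1}^{2k}\varphi_j(x),
\]
where the supremum is over all $(n,k)$-chains. The only $(n,0)$-chain is the empty one, and $\sn{x}{n,0}:=0$.
\end{definition}

The negative of a chain is a chain, so these are indeed seminorms.

\begin{lemma}[Properties of chain seminorms]\label{lem:chain}
For all $x\in X$ and $k\ge1$,
\begin{enumerate}
\item\label{it:ker} $\sn{x+u}{n,k}=\sn{x}{n,k}\le k\norm{x}$ for $u\in U_n$;
\item\label{it:ends} $\sn{u}{n,k}\le\norm{u}$ for $u\in U_{n+1}$;
\item\label{it:one} $\sn{x}{n,1}=\dist(x,U_n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sums $\varphi_1+\varphi_2,\dots,\varphi_{2k-1}+\varphi_{2k}$ vanish on $U_n$, and each $\varphi_j$ has norm at most one. This gives \ref{it:ker}. The sums $\varphi_2+\varphi_3,\dots,\varphi_{2k-2}+\varphi_{2k-1}$ vanish on $U_{n+1}$, so only $\varphi_1$ and $\varphi_{2k}$ contribute in \ref{it:ends}. For $k=1$ the functional $(\varphi_1+\varphi_2)/2$ ranges over all elements of $B^\star$ that vanish on $U_n$. Hence \ref{it:one} is \eqref{eq:duality}.
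\end{proof}

The next lemma is the main step of the paper.

\begin{lemma}[Heat inequality]\label{lem:heat}
If $y$ is $U_n$-centered, then for all $k\ge1$
\[
 \sn{y}{n+1,k}\le\tfrac12\big(\sn{y}{n,k-1}+\sn{y}{n,k+1}\big).
\]
\end{lemma}
\begin{proof}
Let $\varphi_1,\dots,\varphi_{2k}$ be an $(n+1,k)$-chain. By Lemma~\ref{lem:central}\ref{it:reflect} there are $\varphi_0,\varphi_{2k+1}\in B^\star$ with
\begin{align*}
 \varphi_0+\varphi_1&\perp U_n, & \varphi_0(y)&=\varphi_1(y),\\
 \varphi_{2k}+\varphi_{2k+1}&\perp U_n, & \varphi_{2k+1}(y)&=\varphi_{2k}(y).
\end{align*}
Then $\varphi_0,\dots,\varphi_{2k+1}$ is an $(n,k+1)$-chain, while $\varphi_2,\dots,\varphi_{2k-1}$ is an $(n,k-1)$-chain. What the longer chain gains at $y$ is exactly what the shorter one loses, so
\begin{align*}
 2\sum_{j=1}^{2k}\varphi_j(y)&=\sum_{j=0}^{2k+1}\varphi_j(y)+\sum_{j=2}^{2k-1}\varphi_j(y)\\
 &\le2\sn{y}{n,k+1}+2\sn{y}{n,k-1}.
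\end{align*}
Divide by four and take the supremum over chains.
\end{proof}

\subsection{Golomb's Theorem Without Closedness}

\begin{theorem}[Convergence of the error]\label{thm:main}
Let $U_1,U_2$ be subspaces of a normed space $X$ with central proximity maps. For all $x\in X$, $u_1\in U_1$, $u_2\in U_2$ and $n\ge0$, the iterates \eqref{eq:alg} satisfy
\begin{equation}\label{eq:main}
 \norm{x_{n+1}}\le\norm{x-u_1-u_2}+c_n\norm{u_2}.
\end{equation}
In particular, $\norm{x_n}$ decreases to $E(x)$.
\end{theorem}
\begin{proof}
Put $\alpha=\norm{x-u_1-u_2}$, $\beta=\norm{u_2}$ and
\[
 p_n(k)=\sn{x_{n+1}}{n+1,k}=\sn{x_n}{n+1,k},
\]
where the second equality is Lemma~\ref{lem:chain}\ref{it:ker}. We claim that
\begin{equation}\label{eq:compare}
 p_n(k)\le\alpha k+\beta z_n(k)\qquad\text{for all integers }n,k\ge0.
\end{equation}
For $k=0$ both sides vanish. For $n=0$ and $k\ge1$, Lemma~\ref{lem:chain} gives
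\[
 p_0(k)\le\sn{x-u_1-u_2}{1,k}+\sn{u_2}{1,k}\le\alpha k+\beta,
\]
and $z_0(k)=1$. Since $x_{n+1}$ is $U_{n+1}$-centered, Lemma~\ref{lem:heat} yields
\[
 p_{n+1}(k)=\sn{x_{n+1}}{n+2,k}\le\tfrac12\big(p_n(k-1)+p_n(k+1)\big)
\]
for $k\ge1$. By \eqref{eq:heat}, the right-hand side of \eqref{eq:compare} satisfies this recursion with equality. The claim follows by induction on $n$.

By Lemma~\ref{lem:chain}\ref{it:one} and Lemma~\ref{lem:central}\ref{it:prox}, $p_n(1)=\norm{x_{n+1}}$. Thus \eqref{eq:compare} and \eqref{eq:z1} give \eqref{eq:main}. The norms $\norm{x_n}$ are nonincreasing and at least $E(x)$. Letting $n\to\infty$ in \eqref{eq:main}, and then taking the infimum over $u_1$ and $u_2$, shows that their limit is $E(x)$.
\end{proof}

Applied to Example~\ref{ex:algebras}, the theorem answers the closedness question of~\cite{AI}. It also contains von Neumann's theorem, because in a Hilbert space a norm-minimizing sequence in a closed affine subspace converges. The next result identifies what closedness does govern.

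\begin{corollary}[Closedness and uniform rates]
Assume in addition that $X$ is complete, and let $\Delta_n=\sup_{\norm{x}\le1}(\norm{x_n}-E(x))$.
\begin{enumerate}
\item\label{it:closed} If $U_1+U_2$ is closed, then $\Delta_n=O(n^{-1/2})$.
\item\label{it:notclosed} Otherwise $\Delta_n=1$ for all $n$.
\end{enumerate}
\end{corollary}
\begin{proof}
Each $U_i$ is closed, since every vector has a nearest point in it. In case \ref{it:closed}, the open mapping theorem provides $\kappa$ such that
\begin{equation}\label{eq:kappa}
\begin{gathered}
 \text{every }y\in U_1+U_2\text{ can be written as }u_1+u_2\\
 \text{with }u_i\in U_i\text{ and }\norm{u_2}\le\kappa\norm{y}.
\end{gathered}
\end{equation}
The infimum defining $E(x)$ may be restricted to $\norm{y}\le2\norm{x}$. So \eqref{eq:main} gives $\Delta_{n+1}\le2\kappa c_n$.

Clearly $\Delta_n\le1$. Suppose that $\Delta_n<1$ for some $n$, and let $Y$ be the closure of $U_1+U_2$. For $x\in Y$ the algorithm gives $x=u_1+u_2+x_n$, with $\norm{u_i}\le2n\norm{x}$ and $x_n\in Y$. By homogeneity, $\norm{x_n}\le\Delta_n\norm{x}$. Repeat this with $x_n$ in place of $x$, and so on. The resulting series converge in $U_1$ and $U_2$, so $x\in U_1+U_2$. This proves \ref{it:notclosed}.
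\end{proof}

\section{The Exact Worst Case on Product Domains}\label{sec:ratio}

We return to the original setting, $\Omega=S\times T$ with $S$ and $T$ compact Hausdorff spaces. Here the $C$-property holds. Finite sets are allowed, in which case $f$ is a matrix.

\begin{theorem}[Exact approximation ratio]\label{thm:ratio}
The following statements hold.
\begin{enumerate}
\item\label{it:upper} For all $f\in C(S\times T)$ and $n\ge0$,
\begin{equation}\label{eq:ratio}
 \norm{f_{n+2}}\le(1+c_n)E(f).
\end{equation}
\item\label{it:lower} For each $N$ there is a continuous function $f$ on the unit square with $E(f)=1$ and equality in \eqref{eq:ratio} for all $n\le N$. There is also a matrix with these properties.
\end{enumerate}
\end{theorem}
\begin{proof}
For \ref{it:upper}, take any decomposition $f=e+g+h$ with $g\in U_1$ and $h\in U_2$. Because the domain is a product, $A_1h$ is a constant. Let $g'=A_1h-A_1(e+h)$. Then $g'\in U_1$, $\norm{g'}\le\norm{e}$, and
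\[
 f_1=e+(h-A_1h)+g',\qquad h-A_1h\in U_2.
\]
Apply Theorem~\ref{thm:main} to $f_1$, with the two subspaces exchanged. It gives $\norm{f_{n+2}}\le\norm{e}+c_n\norm{g'}\le(1+c_n)\norm{e}$. Now take the infimum over $g$ and $h$.

For \ref{it:lower} we build a function on which the algorithm runs the recursion \eqref{eq:heat}. By rescaling, any rectangle will do.

\emph{Step 1: a kernel.} Let $R=N+6$. Let $q$ be the odd function with $q(r)=r$ on $[0,1]$ and $q(r)=\max\{2-r,-1\}$ for $r\ge1$. We claim that, for $n\le N+1$ and $|r|\le R$,
\begin{equation}\label{eq:kernel}
\begin{aligned}
 \max_{|y|\le R}\big(q(y-r)+z_n(y)\big)&=1+z_n(r+1),\\
 \min_{|y|\le R}\big(q(y-r)+z_n(y)\big)&=-1+z_n(r-1).
\end{aligned}
\end{equation}
If $y\le r+1$, then $q(y-r)\le1$ and $z_n(y)\le z_n(r+1)$. If $y>r+1$, then
\[
 z_n(y)-z_n(r+1)\le\min\{y-r-1,2\}=1-q(y-r).
\]
So the maximum is at most $1+z_n(r+1)$. This value is attained at $y=r+1$ when $r\le R-1$. Otherwise it is attained at $y=r-3$, because $q(-3)=1$ and $r-3\ge n+1$. The formula for the minimum follows by oddness. The midrange of the function in \eqref{eq:kernel} is therefore $z_{n+1}(r)$.

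\emph{Step 2: the function.} Let $h$ be piecewise linear with values $0,2,-2$ at the nodes $R+1,R+2,R+3$. On $[-R,R]\times[-R,R+3]$ put
\[
 f(s,t)=\begin{cases}
 q(s-t), & t\le R,\\
 -z_0(s)+h(t), & t\ge R+1,
 \end{cases}
\]
and interpolate linearly in $t$ on $[R,R+1]$. Extending $h$ by zero, we have $E(f)\le\norm{f-h}\le1$. For fixed $s$, the extreme values of $f$ are $-z_0(s)\pm2$. Hence $f_1=f+z_0(s)$.

\emph{Step 3: the iterates.} Let $n\le N$ be even, and suppose that
\begin{equation}\label{eq:induct}
 f_{n+1}-f-z_n(s)\in U_2.
\end{equation}
This holds for $n=0$. By \eqref{eq:kernel},
\begin{equation}\label{eq:even}
 f_{n+2}(s,t)=q(s-t)+z_n(s)-z_{n+1}(t),\quad|t|\le R.
\end{equation}
For $t\ge R$, the function $f_{n+1}(\cdot,t)$ is, up to a constant, a convex combination of $q(\cdot-R)+z_n$ and $z_n-z_0$. The first has oscillation $2$ by \eqref{eq:kernel}. The second has values in $[-1,1]$, since $z_n$ and $z_0$ never have opposite signs. Thus $|f_{n+2}|\le1$ for $t\ge R$.

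Now fix $s$. By \eqref{eq:even}, \eqref{eq:kernel} and the oddness of $q$, the extreme values of $f_{n+2}(s,\cdot)$ on $[-R,R]$ are
\begin{align*}
 1+z_n(s)-z_{n+1}(s-1)&\ge1,\\
 -1+z_n(s)-z_{n+1}(s+1)&\le-1.
\end{align*}
The inequalities follow from \eqref{eq:heat} and monotonicity. So the points with $t>R$ do not affect the next step, and $A_1f_{n+2}=z_n-z_{n+2}$. This gives \eqref{eq:induct} for $n+2$, together with
\[
 f_{n+3}(s,t)=q(s-t)+z_{n+2}(s)-z_{n+1}(t),\quad|t|\le R.
\]
In particular $f_{n+2}(1,0)=1+c_n$ and $f_{n+3}(0,-1)=1+c_{n+1}$. Therefore $\norm{f_{n+2}}\ge1+c_n$ for every $n\le N$, even or odd. Since $E(f)\le1$, part \ref{it:upper} forces $E(f)=1$ and equality.

The same proof applies to the restriction of $f$ to integer points, because for integer $r$ the extrema in \eqref{eq:kernel} are attained at integers. This gives the matrix.
\end{proof}

The worst ratios after $2,3,4,5,6$ steps are thus $2$, $3/2$, $3/2$, $11/8$, $11/8$. The proof of \ref{it:upper} also shows that no $c_n$ in \eqref{eq:main} can be replaced by a smaller universal constant.

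\begin{example}[Geometric scaling of matrices]
Given a matrix with positive entries, divide each row by the geometric mean of its largest and smallest entries, then do the same for the columns, and so on. This is the Diliberto--Straus algorithm for the logarithms of the entries. Let $\rho_n$ be the ratio of the largest to the smallest entry after $n$ steps, and let $\rho^\star$ be the least ratio over all row and column scalings. Then $\rho_{n+2}\le(\rho^\star)^{1+c_n}$, and no smaller exponent is valid for matrices of all sizes.
\end{example}

\section{Convergence of the Approximants}\label{sec:iterates}

In the setting of Example~\ref{ex:algebras}, define $w_0=0$ and
\begin{equation}\label{eq:w}
 w_n=A_n(f-w_{n-1})\in C(V_n),
\end{equation}
where the subscript of $V$ is also read modulo two. By Lemma~\ref{lem:central}\ref{it:hom} and induction, $f-f_n=w_n+w_{n-1}$ for $n\ge1$.

\subsection{Convex Domains}

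Let $Q\subset\real^2$ be compact and convex, with nonempty interior. Its projections are intervals $V_1=S$ and $V_2=T$; let $V$ be their disjoint union. The section of $Q$ over a point $v$ of one interval is a subinterval
\[
 F(v)=[a(v),b(v)]
\]
of the other. On each of $S$ and $T$, the functions $a$ and $-b$ are convex and lower semicontinuous, hence continuous. In particular the $C$-property holds. We regard $a$ and $b$ as maps of $V$ into itself that exchange $S$ and $T$.

\begin{definition}[Tips and nested intervals]
A point $P\in Q$ is a \emph{tip} if the horizontal and the vertical line through $P$ both meet $Q$ only in $P$. An interval $I\subset V$ is \emph{nested} if the sections $F(v)$, $v\in I$, are totally ordered by inclusion.
\end{definition}

A tip has two distinct supporting lines, so a convex body with smooth boundary has none.

On a rectangle all parallel sections coincide, which gives the equicontinuity used by Aumann. In general the sections move. We replace his estimate by an averaging inequality for local oscillation seminorms, which contracts strictly on nested intervals. Let $\omega$ be a common nondecreasing modulus of continuity of $a$ and $b$, with $\omega(\delta)\ge\delta$. Given $f\in C(Q)$, let
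\[
 \varepsilon(\delta)=\max\{|f(P)-f(P')|:\norm{P-P'}_\infty\le\omega(\delta)\}.
\]

\begin{lemma}[Averaging of local oscillations]\label{lem:osc}
Let $n\ge1$ and let $I\subset V_n$ be an interval of length at most $\delta$. Put $\alpha=\osc_{a(I)}w_{n-1}$ and $\beta=\osc_{b(I)}w_{n-1}$. Then
\begin{enumerate}
\item\label{it:avg} $\osc_Iw_n\le\varepsilon(\delta)+\frac12(\alpha+\beta)$;
\item\label{it:nest} $\osc_Iw_n\le\varepsilon(\delta)+\frac12\max\{\alpha,\beta\}$ if $I$ is nested.
\end{enumerate}
\end{lemma}
\begin{proof}
For $v,v'\in I$ let
\[
 \gamma(v,v')=\max\big\{\alpha\,\mathbf 1_{a(v)<a(v')},\ \beta\,\mathbf 1_{b(v)>b(v')}\big\}.
\]
Given $y\in F(v)$, let $y'$ be the nearest point of $F(v')$. Either $y'=y$, or $a(v)\le y<y'=a(v')$, or $b(v')=y'<y\le b(v)$. In every case
\[
 |y-y'|\le\omega(\delta),\qquad|w_{n-1}(y)-w_{n-1}(y')|\le\gamma(v,v').
\]
Let $M(v)$ and $m(v)$ be the maximum and the minimum of $f-w_{n-1}$ on the fiber over $v$. Moving a maximizer from $v$ to $v'$, and a minimizer from $v'$ to $v$, we get
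\begin{align*}
 M(v)-M(v')&\le\varepsilon(\delta)+\gamma(v,v'),\\
 m(v)-m(v')&\le\varepsilon(\delta)+\gamma(v',v).
\end{align*}
By \eqref{eq:w}, $w_n=(M+m)/2$. Each of $\alpha$ and $\beta$ contributes to at most one of $\gamma(v,v')$ and $\gamma(v',v)$, which gives \ref{it:avg}. If one of $F(v)$ and $F(v')$ contains the other, then one of these two numbers is zero, which gives \ref{it:nest}.
\end{proof}

\begin{theorem}[Aumann's theorem on convex domains]\label{thm:convex}
For a compact convex set $Q\subset\real^2$ with nonempty interior, the following are equivalent:
\begin{enumerate}
\item\label{c:conv} for every $f\in C(Q)$, the approximants $f-f_n$ converge uniformly to a best approximation of $f$ from $U_1+U_2$;
\item\label{c:prox} every $f\in C(Q)$ has a best approximation from $U_1+U_2$;
\item\label{c:closed} $U_1+U_2$ is closed in $C(Q)$;
\item\label{c:tip} $Q$ has no tip.
\end{enumerate}
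\end{theorem}
\begin{proof}
The implications \ref{c:conv}$\Rightarrow$\ref{c:prox}$\Rightarrow$\ref{c:closed} are immediate.

\emph{Proof of \ref{c:closed}$\Rightarrow$\ref{c:tip}.} This can be deduced from~\cite{Medvedev}; here is a direct argument. Suppose that $Q$ has a tip. After a translation and reflections, the tip is the origin and $Q$ lies in the first quadrant. By compactness, $\max\{s,t\}\to0$ as $\min\{s,t\}\to0$ in $Q$. Choose $\max T=r_0>r_1>\cdots$, tending to zero, so that on $Q$
\[
 \min\{s,t\}\le r_{j+1}\ \Longrightarrow\ \max\{s,t\}\le r_j.
\]
Let $g_N$ be continuous and nonincreasing on $[0,\infty)$, with $g_N(r_j)=\min\{j,N\}$ and $g_N=0$ beyond $r_0$. Then $|g_N(s)-g_N(t)|\le2$ on $Q$. If the sum were closed, \eqref{eq:kappa} would give $g_N(s)-g_N(t)=u_1(s)+u_2(t)$ with $\norm{u_2}\le2\kappa$. The function $g_N(t)+u_2(t)=g_N(s)-u_1(s)$ is locally constant on $\inter Q$, hence constant on $Q$. So $N=\osc_Tu_2\le4\kappa$, which fails for large $N$.

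\emph{Proof of \ref{c:tip}$\Rightarrow$\ref{c:conv}.} Let $D(\delta)$ be the supremum of $\osc_Iw_n$ over all $n\ge0$ and all intervals $I\subset V_n$ of length at most $\delta$. Lemma~\ref{lem:geometry} in the Appendix provides $\delta_0>0$ and $N\ge1$ with two properties. First, $D(\delta_0)<\infty$. Second, for every interval $I_0$ of length at most $\delta_0$ there are $j<N$ and intervals $I_{i+1}\in\{a(I_i),b(I_i)\}$, $0\le i<j$, such that $I_j$ is nested.

Let $n\ge N$ and let $I_0\subset V_n$ have length at most $\delta\le\delta_0$. Let $\delta'$ be the $N$-th iterate of $\omega$ at $\delta$, and take $\delta$ so small that $\delta'\le\delta_0$. The intervals $I_i$, $a(I_i)$ and $b(I_i)$ have length at most $\delta'$. With $o_i=\osc_{I_i}w_{n-i}$, Lemma~\ref{lem:osc} gives
\begin{align*}
 o_j&\le\varepsilon(\delta')+\tfrac12D(\delta'),\\
 o_i&\le\varepsilon(\delta')+\tfrac12o_{i+1}+\tfrac12D(\delta'),\qquad i<j.
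\end{align*}
Consequently
\[
 o_0\le2\varepsilon(\delta')+(1-2^{-N})D(\delta').
\]
The finitely many $w_n$ with $n<N$ are uniformly continuous. Letting $\delta\to0$, we find $D(0^+)\le(1-2^{-N})D(0^+)$, so $D(0^+)=0$. The functions $w_n$ are therefore equicontinuous.

Define $\Phi(h)=A_2(f-A_1(f-h))$ on $C(T)$, so that $w_{2m+2}=\Phi(w_{2m})$. The map $\Phi$ is nonexpansive and commutes with the addition of constants. By the Arzel\`a--Ascoli theorem there are $m_j\to\infty$ and constants $\lambda_j$ such that $w_{2m_j}-\lambda_j$ converges uniformly to some $h$. Lemma~\ref{lem:increments} in the Appendix shows that $w_{2m+2}-w_{2m}=f_{2m+1}-f_{2m+2}\to0$. Hence $h$, and with it each $h+\lambda_j$, is a fixed point of $\Phi$. For $m\ge m_j$ it follows that
\[
 \norm{w_{2m}-h-\lambda_j}\le\norm{w_{2m_j}-h-\lambda_j},
\]
and the right-hand side tends to zero as $j\to\infty$. So $(w_{2m})$ is a Cauchy sequence, and by \eqref{eq:w} so is $(w_{2m+1})$. Thus $f-f_n$ converges uniformly to an element of $U_1+U_2$. This element is a best approximation by Theorem~\ref{thm:main}.
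\end{proof}

\subsection{Divergence on a Nonconvex Domain}

Without convexity, closedness no longer implies convergence. The example below makes the algorithm average a slowly oscillating sequence along an infinite bolt.

\begin{theorem}[Divergence with a closed sum]\label{thm:counter}
There are a compact set $Q\subset\real^2$ and a function $f\in C(Q)$ such that the $C$-property holds, $U_1+U_2$ is closed, and $f_n$ does not converge pointwise.
\end{theorem}
\begin{proof}
Let $S=[0,1]\cup[2,3]$. Let $Q$ be the union of $\Gamma_0=S\times\{4\}$ and the four arcs
\begin{align*}
 \Gamma_1&=\{(r,r)\}, & \Gamma_2&=\{(r+2,r)\},\\
 \Gamma_3&=\{(r+2,r+2)\}, & \Gamma_4&=\{(r^2,r+2)\},
\end{align*}
where $0\le r\le1$. Set $\sigma=1$ on $\Gamma_1\cup\Gamma_3$ and $\sigma=-1$ on $\Gamma_2\cup\Gamma_4$. Apart from the isolated horizontal fiber $\Gamma_0$, each fiber consists of one point of each sign and, if it is vertical, one point of $\Gamma_0$. These points vary continuously with the fiber, so the $C$-property holds. Every element of $U_1+U_2$ can be written as $g+h$ with $h(4)=0$. Then $\norm{g}\le\norm{g+h}$ and $\norm{h}\le2\norm{g+h}$, so the sum is closed.

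Let $\chi(\tau)=\sin\log\log(\mathrm{e}+\max\{\tau,0\})$. Define $W:S\to[-1,1]$ by
\[
 W(r)=W(r+2)=\chi\big(\log_2\log_2(1/r)\big),\qquad0<r<1,
\]
and $W=0$ at $0,1,2,3$. Put $f=0$ on $\Gamma_0$ and
\[
 f(s,t)=4\sigma+W(s)-W(t)
\]
on the arcs. The function $f$ is constant on each of $\Gamma_1,\Gamma_2,\Gamma_3$. It is continuous on $\Gamma_4$, because squaring $r$ increases $\log_2\log_2(1/r)$ by one and $\chi(\tau+1)-\chi(\tau)\to0$ as $|\tau|\to\infty$.

Call an abscissa $s$ and an ordinate $t$ \emph{neighbors} if $(s,t)$ lies on an arc. Each abscissa, and each ordinate other than $4$, has two neighbors. Let $W_{-1}=W$ on abscissas and $W_0=W$ on ordinates. For $n\ge1$ let $W_n(v)$ be the mean of $W_{n-1}$ over the two neighbors of $v$. Then $|W_n|\le1$. We claim that, for even $n\ge0$,
\begin{align*}
 f_n&=4\sigma+W_{n-1}(s)-W_n(t) &&\text{on the arcs},\\
 f_n&=W_{n-1}(s)-W(s)+\text{const} &&\text{on }\Gamma_0,
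\end{align*}
and $|f_n|\le2$ on $\Gamma_0$.

This is true for $n=0$. If it is true for $n$, then $\sigma f_n\ge2$ on the arcs, so the extreme values on each vertical fiber are taken at its two arc points. The vertical step therefore replaces $W_{n-1}(s)$ by $W_{n+1}(s)$ in both formulas. The horizontal step replaces $W_n(t)$ by $W_{n+2}(t)$ on the arcs. On $\Gamma_0$ it centers a function of oscillation at most $4$. This proves the claim.

The abscissa $0$ lies on a cycle of four neighbors on which $W$ vanishes, so $W_n(0)=0$. The abscissa $1/2$ lies on a two-sided infinite path of neighbors. Index this path by $j\in\mathbb Z$, starting from $1/2$ and leaving along $\Gamma_1$. The value of $W$ at position $j$ is then $\chi(\lfloor j/4\rfloor)$. Since $W(1/2)=0$, for odd $n$ we get
\[
 f_n(\tfrac12,4)-f_n(0,4)=W_n(\tfrac12)=\mathbb{E}\,\chi(\lfloor\xi_n/4\rfloor).
\]
By the central limit theorem, each of the events $\xi_n\le0$ and $\sqrt n/\log n\le\xi_n\le\sqrt n\log n$ has probability tending to $1/2$. The expectation is therefore $\frac12\sin\log\log\sqrt n+o(1)$, which has no limit along odd $n$.
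\end{proof}

\section{Conclusions}\label{sec:conclusions}

Centrality alone makes the error of the Diliberto--Straus algorithm converge to its optimal value. The heat inequality that proves this also gives the exact worst case on product domains. Convergence of the approximants to a best approximation is a more delicate property: it is equivalent to closedness on convex bodies in the plane, but not on general compact sets.

We have not characterized all pairs of algebras for which the approximants converge. It is natural to ask whether, under the $C$-property, it suffices that every continuous function have a best approximation. We also leave open whether, on a convex body with a tip, the approximants always converge in the closure of $U_1+U_2$.

\appendices
\section{Auxiliary Lemmas}

The first lemma uses the classical backward tracing argument of~\cite{DS,Aumann}. We include the proof because we need it on domains that are not products.

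\begin{lemma}[Vanishing increments]\label{lem:increments}
In the setting of Example~\ref{ex:algebras}, $\norm{f_{n-1}-f_n}\to0$.
\end{lemma}
\begin{proof}
Let $d_n=f_{n-1}-f_n\in C(V_n)$. For $v\in V_n$ let $r_n(v)$ be the maximum of $|f_n|$ on the fiber over $v$. For $n\ge2$ we have $A_{n+1}f_{n-1}=0$ and $d_{n+1}=A_{n+1}(f_{n-1}-d_n)$. Hence $\norm{d_{n+1}}\le\norm{d_n}$. Let $\ell$ be the limit of these norms.

We claim that for $n\ge2$ and $v\in V_{n+1}$ there is $v'\in V_n$ with
\begin{equation}\label{eq:back}
\begin{aligned}
 r_n(v')&\ge r_{n+1}(v)+|d_{n+1}(v)|,\\
 |d_n(v')|&\ge2|d_{n+1}(v)|-\norm{d_n}.
\end{aligned}
\end{equation}
Replacing $f$ by $-f$ if necessary, assume $d_{n+1}(v)\ge0$. Let $P$ maximize $f_n$ on the fiber over $v$, and put $v'=\pi_n(P)$. Then $f_n(P)=r_{n+1}(v)+d_{n+1}(v)$, which gives the first inequality. With extrema taken on the same fiber,
\begin{align*}
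 2d_{n+1}(v)&=f_n(P)+\min f_n\\
 &\le\max f_{n-1}-d_n(v')+\min f_{n-1}+\norm{d_n}.
\end{align*}
The two extrema of $f_{n-1}$ cancel, which gives the second.

Fix $k\ge1$ and $\eta>0$, and choose $m\ge2$ with $\norm{d_m}\le\ell+\eta$. Start from $v_0\in V_{m+k}$ with $|d_{m+k}(v_0)|\ge\ell$, and apply \eqref{eq:back} repeatedly to obtain $v_1,\dots,v_k$. By induction,
\[
 \ell+\eta-|d_{m+k-j}(v_j)|\le2^j\eta.
\]
Summing the first inequalities in \eqref{eq:back} yields $\norm{f}\ge r_m(v_k)\ge k\ell-2^k\eta$. Let $\eta\to0$ and then $k\to\infty$ to conclude that $\ell=0$.
\end{proof}

\begin{lemma}[Convex bodies without tips]\label{lem:geometry}
Let $Q\subset\real^2$ be compact and convex, with nonempty interior and no tip, and let $f\in C(Q)$. There are $\delta_0>0$, $N\ge1$ and $L<\infty$ such that, for every interval $I\subset V$ of length at most $\delta_0$,
\begin{enumerate}
\item\label{g:bound} $\osc_Iw_n\le L$ whenever $I\subset V_n$;
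\item\label{g:reach} some composition of fewer than $N$ of the maps $a,b$, possibly empty, sends $I$ to a nested interval.
\end{enumerate}
\end{lemma}
\begin{proof}
By compactness and the Lebesgue number lemma, it suffices to prove each statement for some neighborhood of each point of $V$.

For \ref{g:bound}, write $f-f_n=g_n(s)+h_n(t)$, where $g_n$ and $h_n$ are $w_n$ and $w_{n-1}$ in some order. Since $\norm{f-f_n}\le2\norm{f}$, any two points $(s,t),(s',t')\in Q$ satisfy
\begin{equation}\label{eq:local}
 |g_n(s)-g_n(s')|\le4\norm{f}+|h_n(t)-h_n(t')|.
\end{equation}
So \ref{g:bound} holds near $s$ if $Q$ contains a horizontal segment that projects onto a neighborhood of $s$ in $S$. This covers the interior of $S$ and, by symmetry, that of $T$.

Let $s$ be an endpoint of $S$. Suppose first that $F(s)$ contains an interior point $t$ of $T$. For $s'$ near $s$, the section $F(s')$ contains a point $t'$ near $t$, and \eqref{eq:local} gives the bound. Otherwise $F(s)$ is a single point $t$. Since $(s,t)$ is not a tip, it is an endpoint of a nondegenerate horizontal segment in $Q$, and the bound holds again. The endpoints of $T$ are treated in the same way.

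For \ref{g:reach}, let $G\subset V$ be the open set of points that have a nested neighborhood. Let $K$ be the set of points that no composition of $a$ and $b$ sends into $G$. By continuity it suffices to show that $K$ is empty. Suppose not. The set $K$ is closed and invariant under $a$ and $b$, so it meets both $S$ and $T$. Let $s_-\le s_+$ be the least and greatest points of $K\cap S$, and let $t_-\le t_+$ be those of $K\cap T$. Invariance gives
\begin{equation}\label{eq:box}
 F(s_\pm)\subseteq[t_-,t_+],\qquad F(t_\pm)\subseteq[s_-,s_+].
\end{equation}

Let $s'$ and $s''$ be the abscissas of any highest and any lowest point of $Q$. By concavity, $b$ and $-a$ are both nondecreasing to the left of $\min\{s',s''\}$ and both nonincreasing to the right of $\max\{s',s''\}$. Hence the points of $S$ outside the closed interval between $s'$ and $s''$ belong to $G$. It follows that
\begin{equation}\label{eq:faces}
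\begin{gathered}
 \text{no highest or lowest point of }Q\\
 \text{has its abscissa in }(s_-,s_+).
\end{gathered}
\end{equation}
Likewise, no leftmost or rightmost point has its ordinate in $(t_-,t_+)$. Consider the four open quadrants that make up the set $\{s\notin[s_-,s_+],\ t\notin[t_-,t_+]\}$.

\emph{Case 1: $Q$ meets one of these quadrants.} Call it $C$, and let $P$ be its vertex. By \eqref{eq:box}, $Q\cap\partial C\subseteq\{P\}$. The connected set $(\inter Q)\setminus\{P\}$ meets $C$ and misses $\partial C$, so $Q$ lies in the closure of $C$. The vertical and the horizontal line through $P$ both meet $Q$, and they can do so only within $\partial C$. Thus $P$ is a tip.

\emph{Case 2: $Q$ meets none of them.} By \eqref{eq:box} and \eqref{eq:faces}, a highest point of $Q$ cannot have ordinate above $t_+$. So $t_+=\max T$. The same argument on the other three sides gives $S=[s_-,s_+]$ and $T=[t_-,t_+]$. The highest points form a segment, which by \eqref{eq:faces} must be a single corner $P$ of $S\times T$. For the same reason the leftmost and the rightmost point are unique, and $P$ is one of them. Thus $P$ is a tip.

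Both cases contradict the hypothesis, so $K$ is empty.
\end{proof}

\end{document}
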